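\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{pdef}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\ii}{\mathrm i}
\newcommand{\tu}{\tilde u}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Infinitely Divisible Quantum Experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all limits of products of many independent, individually almost uninformative, quantum statistical experiments with a finite parameter set. The states are arbitrary normal states on arbitrary von Neumann algebras. The limits are exactly the infinitely divisible experiments. If no two of its states are orthogonal, such an experiment is the product of a quantum Gaussian shift and a Poisson experiment, whose L\'evy measure is a family of weights on a von Neumann algebra. This is the quantum counterpart of a theorem of Le Cam. The two factors are unique, but the covariance of the Gaussian factor is determined only up to an explicit lattice, so that roots need not be unique. We also show that a fourth-moment condition is necessary and sufficient for a limit to be Gaussian.
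\end{abstract}

\maketitle

\section{Introduction}
The purpose of this paper is to describe every quantum statistical experiment that arises in the limit from a large number of independent systems, each of which carries little information about the parameter.

In classical statistics this question was answered by Le Cam; see \cite[Chapter 9]{LeCam} and \cite{JMS}. The limits are the infinitely divisible experiments. If no two parameters can be distinguished perfectly, each of them is the product of a Gaussian shift and the observation of a Poisson process. Local asymptotic normality is the case in which the second factor is absent, and non-regular models account for the rest. The proof rests on the fact that log-likelihood ratios are random vectors which add under products, so that the L\'evy--Khintchine formula applies to them.

Non-commuting states have no joint law of likelihood ratios. Gu\c{t}\u{a} and Jen\v{c}ov\'a \cite{GJ} laid the foundations of a limit theory for experiments with faithful states by using Connes cocycles instead. Quantum local asymptotic normality is known for qubits \cite{GK}, for finite-dimensional systems \cite{GJ,KG}, for pure states in infinite dimension \cite{BGN}, and in a likelihood ratio form which allows non-faithful states \cite{YFG,FY}. These theorems give sufficient conditions for a Gaussian limit. On the other side, Chen and Junge \cite{CJ} constructed a Poisson random measure over a von Neumann algebra with a weight. To our knowledge, the problem of finding all the possible limits has remained open.

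We solve this problem for every finite parameter set, with no assumption on dimension, type, faithfulness, smoothness or identical distribution. Theorem \ref{main} and Remark \ref{singular} identify the limits with the infinitely divisible experiments and give their L\'evy--Khintchine representation. The Gaussian factor is described by a matrix-valued measure on $[0,1]$. The midpoint of the interval corresponds to classical normal variables, the endpoints to coherent states, and the other points to oscillators at positive temperature. The Poisson factor is described by a family of normal semifinite weights.

The theory departs from the classical one in three ways. An infinitely divisible experiment may have inequivalent square roots, and Theorem \ref{unique} locates the ambiguity in the representation exactly. A nontrivial Poisson experiment need not split off any compound Poisson factor. Finally, the Petz--R\'enyi divergences between the states do not reveal whether a limit is Gaussian. Lindeberg's condition is replaced by a condition on fourth moments, which Theorem \ref{fourth} shows to be necessary and sufficient. Our convergence criteria refer to a weak topology, and we do not claim that they give convergence in Le Cam's distance. The class of limits is the same for both modes of convergence.

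Our main tool is a Hellinger transform defined on words in powers of the densities. For faithful states it is an analytic continuation of the canonical state of \cite{GJ}. Its positivity is a form of reflection positivity on the circle \cite{KL}, and Lemma \ref{chess} is the chessboard argument of \cite{FILS}. The idea of separating the Gaussian part by means of the powers of an augmentation ideal comes from Sch\"urmann's theory of quantum L\'evy processes \cite{Sch}.

Section 2 collects the background, and Section 3 characterizes Hellinger transforms. Gaussian and Poisson experiments are constructed in Section 4. The limit theorems and the representation are proved in Section 5, and uniqueness is settled in Section 6. Section 7 treats asymptotic normality, and Section 8 contains examples.

\section{Preliminary}
The parameter set is always $\Theta=\{0,1,\dots,d\}$. We write $\ii=\sqrt{-1}$, and inner products are linear in the second variable.

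\subsection{Quantum experiments}
An \emph{experiment} $\cE=(M,(\varphi_i)_{i\in\Theta})$ is a family of normal states on a von Neumann algebra. Given a second experiment $\cF=(M',(\varphi'_i))$, the \emph{Le Cam distance} between the two is the infimum of
\[
\max_i\max\big\{\|\varphi_i\circ T-\varphi_i'\|,\ \|\varphi'_i\circ T'-\varphi_i\|\big\}
\]
over normal unital completely positive maps $T:M'\to M$ and $T':M\to M'$. If this expression vanishes for some $T$ and $T'$, the experiments are \emph{equivalent}, and we write $\cE\sim\cF$. The product $\cE\otimes\cF$ consists of the states $\varphi_i\otimes\varphi_i'$. We call $\cE$ \emph{non-singular} if no two of its states have orthogonal supports.

We use the following facts about the continuous core $N$ of $M$; see \cite[Section XII.1]{Tak} and \cite[Chapter II]{Terp}.
\begin{enumerate}[\quad(C1)]
\item The algebra $N$ has a faithful normal semifinite trace $\tau$ and a continuous flow $(\beta_r)_{r\in\mathbb R}$ with $\tau\circ\beta_r=e^{-r}\tau$, whose fixed-point algebra is $M$. Conversely, every triple $(N,\tau,\beta)$ of this kind is the core of its fixed-point algebra.
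\item The relation $\tau(h\,\cdot)=\phi\circ\int\beta_r\,dr$ is a bijection between normal semifinite weights $\phi$ on $M$ and positive self-adjoint operators $h$ affiliated with $N$ such that $\beta_r(h)=e^{-r}h$. We call $h$ the \emph{density} of $\phi$. It satisfies $\tau(1_{(t,\infty)}(h))=\phi(1)/t$.
\item The space $L^p(M)$ consists of the $\tau$-measurable operators $y$ with $\beta_r(y)=e^{-r/p}y$. The densities of finite weights span $L^1(M)$, and $\tr(h)=\phi(1)$ extends linearly to it.
\end{enumerate}
If $h$ is a density with support $p$ and $g\in C_c^\infty(0,\infty)$ is real, then (C2) gives
\begin{equation}\label{trtau}
\tau\big(g(h)\,y\,g(h)\big)=\tr(yp)\int_0^\infty g(t)^2\,\frac{dt}t,\qquad y\in L^1(M).
\end{equation}
When $M=B(\mathcal K)$, one has $N=L^\infty((0,\infty),\rho^{-2}d\rho)\,\bar\otimes\, M$. The density of $\mathrm{Tr}(D\,\cdot)$ is then the function $\rho\mapsto\rho D$, and $\tr$ corresponds to $\mathrm{Tr}$.

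By a \emph{system} we mean a family $(M,(\phi_i)_{i\in\Theta})$ of normal semifinite weights, where $M=0$ is allowed. Its densities are denoted by $h_i$. It is \emph{finite} if $\phi_i(1)<\infty$ for all $i$.

\subsection{Functions of words}
A \emph{word} is a formal product
\[
w=x_{\theta_1}^{z_1}\cdots x_{\theta_k}^{z_k},\qquad \theta_l\in\Theta,\quad \re z_l>0,
\]
subject to the merging rule $x_i^zx_i^{z'}=x_i^{z+z'}$. Its \emph{degree} is $z_1+\dots+z_k$. The word $w^*$ is obtained by reversing the order and conjugating the exponents. Put
\[
\Omega_k=\{z\in\mathbb C^k:\re z_l>0\text{ for all }l,\ z_1+\dots+z_k=1\}.
\]
A holomorphic function on $\Omega_k$ is \emph{tempered} if it has a polynomial bound whenever $\re z$ is confined to a compact subset of the open simplex.

A \emph{word function} is a function $\Phi$ on the words of degree one which is holomorphic on $\Omega_k$ for fixed $\theta_1,\dots,\theta_k$ and satisfies $\Phi(vw)=\Phi(wv)$ and $\Phi(w^*)=\overline{\Phi(w)}$. It is \emph{positive} if
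\[
\sum_{m,n}\bar c_mc_n\,\Phi(w_m^*w_n)\ge0
\]
whenever the words $w_n$ have a common degree of real part $1/2$. It is \emph{conditionally positive} if this holds under the additional condition $\sum c_n=0$. An \emph{exponent} is a tempered, conditionally positive word function $\Psi$ with $\Psi(x_i)=0$ for all $i$.

\begin{lem}\label{chess}
A positive word function $H$ with $H(x_i)=1$ for all $i$ satisfies $|H|\le1$.
\end{lem}

\begin{proof}
By continuity, it suffices to consider a word which can be cut into $2n$ letters whose exponents have real part $1/(2n)$. Only finitely many words of degree one are formed from $2n$ of these letters and their adjoints. Let $K$ be the maximum of $|H|$ over them. Write a maximizer as $v^*w$, where $v$ and $w$ have $n$ letters each. Since $K^2\le H(v^*v)H(w^*w)$, the word $w^*w$ is a maximizer too. If we first rotate the word so that $w$ begins with a run of letters of the same index, this operation doubles the length of the run, up to $2n$. Hence some $x_i$ is a maximizer, and $K=1$.
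\end{proof}

For $R\subset\{1,\dots,k\}$, let $w^R$ be obtained from $w$ by changing $\theta_l$ to $0$ for all $l\notin R$. Define
\[
\partial_S\Phi(w)=\sum_{R\subset S}(-1)^{|S\setminus R|}\Phi(w^R),\qquad\text{so that}\qquad\Phi(w)=\sum_S\partial_S\Phi(w).
\]
By M\"obius inversion, this is the only expansion of $\Phi(w)$ in which, for fixed $z$, the term indexed by $S$ depends only on $(\theta_l)_{l\in S}$ and vanishes when one of these indices is $0$.

\begin{lem}\label{rigid}
Let $\Phi$ be a word function with $\Phi(x_i)=0$ for all $i$. If $\partial_S\Phi=0$ whenever $|S|\ge2$, then $\Phi=0$.
\end{lem}

\begin{proof}
For $k\geq2$ we have $\Phi(w)=\sum_l\psi_{\theta_l}(z_l)$, where $\psi_i(z)=\Phi(x_i^zx_0^{1-z})$. The merging rule makes $\psi_i$ additive, hence linear. Finally, $2\psi_i(1/2)=\Phi(x_i)=0$.
\end{proof}

\subsection{Mellin transform}
Let $\cD=C_c^\infty(0,\infty)$, with the convention $f(0)=0$. For $f\in\cD$ set
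\[
f^{(r)}(t)=f(e^{-r}t),\qquad \|f\|=\sup|f(t)|+\sup|tf'(t)|,\qquad \hat f(z)=\int_0^\infty f(t)t^{-z-1}dt.
\]
The \emph{form} of a tempered function $\Phi$ on $\Omega_k$ is
\begin{equation}\label{form}
B_\Phi(f_1,\dots,f_k)=(2\pi)^{1-k}\int_{z\in\Omega_k,\ \re z=\alpha}\Phi(z)\prod_l\hat f_l(z_l)\ d\im z_1\cdots d\im z_{k-1}.
\end{equation}
It is continuous on $\cD^k$, and by Cauchy's theorem it does not depend on $\alpha$. It is \emph{homogeneous}, in the sense that replacing every $f_l$ with $f_l^{(r)}$ multiplies it by $e^{-r}$. By Parseval's formula, for constants $c_l\geq0$,
\begin{equation}\label{power}
\Phi(z)=\prod_lc_l^{z_l}\quad\text{has the form}\quad\int_0^\infty\prod_lf_l(c_l\rho)\,\frac{d\rho}{\rho^2}.
\end{equation}

The form determines the function. Indeed, let $z\in\Omega_k$, $\kappa_l\in C_c^\infty(\mathbb R)$ and $f_{l,R}(t)=t^{z_l}\kappa_l(R^{-1}\log t)$. Rescaling the variables in \eqref{form} and using dominated convergence, we obtain
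\begin{equation}\label{invert}
\lim_{R\to\infty}R^{-1}B_\Phi(f_{1,R},\dots,f_{k,R})=\Phi(z)\int_{\mathbb R}\kappa_1\cdots\kappa_k.
\end{equation}

\begin{lem}\label{mellin}
Let $B$ be a homogeneous $k$-linear form on $\cD$ such that
\begin{equation}\label{decay}
|B(f_1,\dots,f_k)|\le K\rho^{-1}\|f_1\|\cdots\|f_k\|
\end{equation}
whenever at least one $f_l$ vanishes on $(0,\rho)$. Then $B=B_\Phi$ for a tempered function $\Phi$. Moreover, $|\Phi(z)|\le CK\prod_l(1+|z_l|)$, where $C$ depends only on $k$ and on a lower bound for $\min_l\re z_l$.
\end{lem}

\begin{proof}
Fix a real $g\in\cD$ such that $\chi=g^2$ satisfies $\sum_{n\in\mathbb Z}\chi^{(n)}=1$. Then $\int\chi(t)\,dt/t=1$. For $z\in\Omega_k$ define
\begin{equation}\label{series}
\ell_z(f)=\sum_{n\in\mathbb Z^{k-1}}B\big(t^{z_1}\chi^{(n_1)},\dots,t^{z_{k-1}}\chi^{(n_{k-1})},f\big),\qquad\Phi(z)=\ell_z(t^{z_k}\chi).
\end{equation}
Put $\alpha=\re z$ and $n_k=0$. For $f$ supported in a fixed compact set, the $n$th term is at most a constant times
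\[
K\|f\|\prod_{l<k}(1+|z_l|)\ \exp\Big(\sum_l\alpha_ln_l-\max_ln_l\Big).
\]
The argument of the exponential is at most $-\min_l\alpha_l\cdot\max_l|n_l|$. Hence $\ell_z$ is a distribution, and $\Phi$ is holomorphic with the stated bound.

Passing to a common refinement shows that $\ell_z$ is unchanged if we use the partition of unity $(\chi^{(n+r)})_n$ instead. The homogeneity of $B$ then gives $\ell_z(f^{(r)})=e^{-rz_k}\ell_z(f)$. It follows that $\ell_z(f)=\Phi(z)\hat f(z_k)$. Now write $f_l=\sum_n\chi^{(n)}f_l$ for $l<k$ and apply Mellin inversion to $f_l$. The bound above justifies Fubini's theorem, and we obtain \eqref{form}.
\end{proof}

\section{The Hellinger transform}
Let $\cA$ be the non-unital algebraic free product of $d+1$ copies of the $*$-algebra $\cD$, and write $f(x_i)$ for $f$ in the $i$th copy. Let $\varepsilon:\cA\to\cD$ be the homomorphism which identifies the copies. Put
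\[
J=\ker\varepsilon,\qquad \delta_if=f(x_i)-f(x_0).
\]
The ideal $J^n$ is spanned by those products of elements $\delta_if$ and $f(x_0)$ which contain at least $n$ factors of the first kind. Every system defines a $*$-homomorphism $\pi:\cA\to N$ by $\pi(f(x_i))=f(h_i)$.

For a tempered word function $\Phi$, let $L_\Phi(f_1(x_{\theta_1})\cdots f_k(x_{\theta_k}))$ be the form of $z\mapsto\Phi(x_{\theta_1}^{z_1}\cdots x_{\theta_k}^{z_k})$. Since the Mellin transform turns products into convolutions, the merging rule makes $L_\Phi$ a well-defined linear functional on $\cA$. It is hermitian and tracial.

\begin{lem}\label{gns}
Let $\Phi$ be a tempered word function. Assume either that $\Phi$ is positive and $I=\cA$, or that $\Phi$ is conditionally positive and $I=J$.
\begin{enumerate}[\quad\rm(1)]
\item The form $\langle a,b\rangle=L_\Phi(a^*b)$ is positive semidefinite on $I$, and $\cA$ acts boundedly from both sides on the associated Hilbert space $\cH$.
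\item The subspace $\cH_0=(I^2)^\perp$ is a sub-bimodule, annihilated by $I$ from both sides.
\item There is a system such that $\pi(I)$ is contained in $L^2(N,\tau)$ and weakly dense in $N$, and such that, with $P_0$ the projection onto $\cH_0$,
\begin{equation}\label{split}
L_\Phi(a^*b)=\langle P_0a,P_0b\rangle+\tau\big(\pi(a)^*\pi(b)\big),\qquad a,b\in I.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $y\in\mathbb R$. To a monomial $f_1(x_{\theta_1})\cdots f_k(x_{\theta_k})$ we attach the complex measure with density $(2\pi)^{1-k}\prod\hat f_l(z_l)$ on the words $x_{\theta_1}^{z_1}\cdots x_{\theta_k}^{z_k}$ of degree $1/2+\ii y$ with $\re z_l=1/(2k)$. Write $a\in I$ as a sum of monomials, and let $\mu_y$ be the sum of their measures. Its total mass is $\widehat{\varepsilon(a)}(1/2+\ii y)$, which is zero if $a\in J$. Therefore
\[
L_\Phi(a^*a)=\frac1{2\pi}\int_{\mathbb R}\iint\Phi(v^*w)\,d\bar\mu_y(v)\,d\mu_y(w)\,dy\ge0.
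\]
If $c>\sup|f|$, then $g=(c^2-|f|^2)^{1/2}$ belongs to $\mathbb C+\cD$, and
\[
c^2\|a\|^2-\|f(x_i)a\|^2=\|g(x_i)a\|^2\ge0.
\]
Thus $f(x_i)$ acts on the left with norm at most $\sup|f|$. The involution is isometric because $L_\Phi$ is tracial, so the same is true on the right.

(2) The subspace $\cH_1=\overline{I^2}$ is invariant under both actions and the involution, hence so is $\cH_0$. Since $I\cH$ and $\cH I$ lie in $\cH_1$, the ideal $I$ annihilates $\cH_0$.

(3) Let $P_1=1-P_0$, and let $\pi$ be the left action on $\cH_1$. By (2), the vector $ab=a\cdot P_1b=P_1a\cdot b$ depends only on $P_1a$ and $P_1b$. With this product, $P_1I$ is a Hilbert algebra. By \cite[Part I, Chapters 5 and 6]{Dix}, the weak closure $N$ of $\pi(I)$ is the commutant of the right action of $I$, and it has a faithful normal semifinite trace with $\tau(\pi(a)^*\pi(b))=\langle P_1a,P_1b\rangle$. In particular $\pi(\cA)\subset N$.

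The map $f\mapsto\pi(f(x_i))$ extends to $C_0(0,\infty)$. It therefore has the form $f\mapsto f(h_i)$ with $h_i\ge0$ affiliated with $N$, where $h_i=0$ on the degenerate subspace. The automorphism $f(x_i)\mapsto f^{(r)}(x_i)$ of $\cA$ multiplies $L_\Phi$ by $e^{-r}$. After multiplication by $e^{r/2}$, these automorphisms form a continuous unitary group on $\cH_1$. This group implements a flow $\beta$ on $N$ with $\tau\circ\beta_r=e^{-r}\tau$ and $\beta_r(h_i)=e^{-r}h_i$. Now (C1) and (C2) provide the system.
\end{proof}

\begin{lem}\label{iso}
Let $I$ be a $*$-ideal of $\cA$. If $\pi(I)$ is contained in $L^2(N,\tau)$ and weakly dense in $N$, then it is dense in $L^2(N,\tau)$. Such a system is determined up to isomorphism by the restriction of $\tau\circ\pi$ to $I^2$.
\end{lem}

\begin{proof}
The $L^2$-closure of $\pi(I)$ is an $N$-bimodule, so it equals $eL^2(N,\tau)$ for a central projection $e$. Weak density forces $e=1$. For two systems with the same restriction, $\pi(a)\mapsto\pi'(a)$ is thus an isomorphism of Hilbert algebras which intertwines the actions of $\cA$. It induces a trace-preserving isomorphism $N\to N'$ which carries $h_i$ to $h_i'$. Since the $h_i$ generate $N$, it intertwines the flows. By (C2) it identifies the weights.
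\end{proof}

For a finite system and a word $w$ of degree one, we write $w(h)=h_{\theta_1}^{z_1}\cdots h_{\theta_k}^{z_k}\in L^1(M)$.

\begin{lem}\label{finite}
For a finite system, $\Phi(w)=\tr w(h)$ is a tempered positive word function, and $L_\Phi=\tau\circ\pi$.
\end{lem}

\begin{proof}
By (C2), the form $\tau(f_1(h_{\theta_1})\cdots f_k(h_{\theta_k}))$ is homogeneous and satisfies \eqref{decay}. Consider the series \eqref{series} which defines the corresponding function. Its partial sums over cubes are traces of operators which converge in measure to $w(h)\chi(h_{\theta_k})$. The generalized singular values \cite{FK} of these operators are at most $Ct^{\re z_k-1}1_{(0,C)}(t)$, which is integrable. Hence the series converges to $\tau(w(h)\chi(h_{\theta_k}))$, and this is $\tr w(h)$ by \eqref{trtau}.

Cyclic invariance follows from \eqref{invert} and the trace property of $\tau$. Positivity holds because $y^*y$ is a positive element of $L^1(M)$ for $y=\sum c_nw_n(h)$.
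\end{proof}

\begin{pdef}
The \emph{Hellinger transform} of an experiment $\cE$ is $H_\cE(w)=\tr w(h)$. Experiments $\cE_n$ converge \emph{weakly} to $\cE$ if $H_{\cE_n}\to H_\cE$ pointwise.
\end{pdef}

For commutative algebras this is the classical Hellinger transform. Densities of product states are tensor products of densities, compatibly with powers, products and $\tr$ \cite{KU}. Therefore
\[
H_{\cE\otimes\cF}=H_\cE H_\cF.
\]

\begin{thm}\label{bochner}
Hellinger transforms have the following properties.
\begin{enumerate}[\quad\rm(1)]
\item They are exactly the positive word functions $H$ with $H(x_i)=1$ for all $i$.
\item We have $H_\cE=H_\cF$ if and only if $\cE\sim\cF$.
\item Every sequence of experiments has a weakly convergent subsequence.
\item Convergence in the Le Cam distance implies weak convergence.
\end{enumerate}
\end{thm}

\begin{proof}
(1) One direction is Lemma \ref{finite}. Conversely, such an $H$ is tempered by Lemma \ref{chess}. Since $\cA^2=\cA$, Lemma \ref{gns} gives a system with $\tau\circ\pi=L_H$. Then $\tau(f(h_i))=\int f(t)t^{-2}dt$, so the weights are states by (C2). Their Hellinger transform is $H$ by Lemma \ref{finite} and \eqref{invert}.

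(2) Compression to the join of the supports changes neither the equivalence class nor the transform. We may thus assume that $\sum\varphi_i$ is faithful in both experiments.

Let $N_0\subset N$ be the weak closure of $\pi(\cA)$. It is invariant under $\beta$, and $\tau$ is semifinite on it. The $\tau$-preserving conditional expectation onto $N_0$ commutes with $\beta$, so it maps $M$ onto $M_0=M\cap N_0$. By \eqref{trtau}, we have $\varphi_i(y)=\tau(g(h_i)yg(h_i))$ when $\int g(t)^2t^{-2}dt=1$. Hence the expectation preserves each $\varphi_i$, and $\cE$ is equivalent to its restriction to $M_0$. This restriction has core $N_0$ and densities $h_i$, so it is determined by $H_\cE$ according to Lemma \ref{iso}.

For the converse we use a standard argument from the theory of sufficiency; compare \cite{Petz}. Let $T$ and $T'$ realize an equivalence. By the mean ergodic theorem \cite{KN}, the fixed points of $TT'$ and of $T'T$ are von Neumann subalgebras $Q$ and $Q'$, which are ranges of faithful normal conditional expectations preserving all the states. The map $T:Q'\to Q$ has the unital completely positive inverse $T'$, so it is a $*$-isomorphism. A state-preserving conditional expectation yields inclusions $L^p(Q)\subset L^p(M)$ which respect densities, products and $\tr$ \cite[Section 2]{JX}. Thus $H_\cE=H_\cF$.

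(3) This follows from Lemma \ref{chess}, Montel's theorem and (1).

(4) Suppose that $\cE_n\to\cE$ in the Le Cam distance. Passing to a direct sum, we may assume that all the experiments are defined on one algebra $M$. Let $\mathcal U$ be a free ultrafilter. By \cite{Ray}, the Banach ultrapower of $M_*$ is the predual of a von Neumann algebra $M_{\mathcal U}$, and $L^p(M_{\mathcal U})$ is the ultrapower of $L^p(M)$, compatibly with products and with powers of positive elements. The sequence $(\cE_n)$ and the constant sequence $(\cE)$ define experiments on $M_{\mathcal U}$. For real exponents their transforms are $\lim_{\mathcal U}H_{\cE_n}$ and $H_\cE$. The ultraproducts of the approximating maps make them equivalent, so these functions agree by (2). As $\mathcal U$ is arbitrary, Vitali's theorem completes the proof.
\end{proof}

If $\Psi$ is an exponent, then $e^{\Psi}$ is positive by Schoenberg's theorem. It is therefore the Hellinger transform of a non-singular experiment.

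\section{Gaussian and Poisson experiments}
We now construct two kinds of exponents. Write $\tu=1-u$ for $u\in[0,1]$. For $f\in\cD$, let
\[
\nabla f(s,t)=\frac{f(s)-f(t)}{s-t},
\]
extended continuously to $X=[0,\infty)^2$. Considering separately the cases where $s/t$ does and does not lie in $[1/2,2]$, one finds that
\begin{equation}\label{nabla}
|\nabla f(s,t)|\le 8\|f\|/(s+t).
\end{equation}

\begin{lem}\label{deriv}
Let bounded Borel functions of $(s,t)\in X$ act on a Hilbert space $\mathcal K$ through a spectral measure $P$. Let $\eta_i:\cD\to\mathcal K$ be finitely many continuous linear maps such that
\[
\eta_i(fg)=f(s)\eta_i(g)+g(t)\eta_i(f).
\]
Suppose that the measures $\mu_{ij}^{f,g}=\langle\eta_i(f),P(\cdot)\eta_j(g)\rangle$ satisfy $\mu_{ij}^{f^{(r)},g^{(r)}}(e^rY)=e^{-r}\mu_{ij}^{f,g}(Y)$. Then there is a unique finite measure $\Sigma$ on $[0,1]$, with values in the positive semidefinite matrices, such that for all bounded Borel functions $F$,
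\[
\int F\,d\mu_{ij}^{f,g}=\int_{[0,1]}\int_0^\infty\big(F\,\overline{\nabla f}\,\nabla g\big)(\rho u,\rho\tu)\,d\rho\,d\Sigma_{ij}(u).
\]
\end{lem}

\begin{proof}
Every $f\in\cD$ can be written as $fg$ with $g\in\cD$, so $\eta_i(f)$ has no component at the origin. We claim that
\begin{equation}\label{chain}
\nabla g\cdot\eta_i(f)=\nabla f\cdot\eta_i(g).
\end{equation}
Off the diagonal this follows from $\eta_i(fg)=\eta_i(gf)$. For a compact interval $K\subset(0,\infty)$, let $\eta(f)$ be the component of $\eta_i(f)$ on $\{(t,t):t\in K\}$. By the Leibniz rule, $\eta(f)=0$ if $f$ vanishes near $K$. So $\eta$ is a continuous derivation on germs of smooth functions near $K$. Approximation by polynomials gives $\eta(f)=f'(t)\eta(\mathrm{id})$, which proves \eqref{chain} on the diagonal.

The open sets $\{\nabla g\ne0\}$ cover $X\setminus\{0\}$. By \eqref{chain}, the measures $|\nabla g|^{-2}\mu_{ij}^{g,g}$ on these sets are restrictions of one positive semidefinite matrix $(m_{ij})$ of Radon measures, and $\mu_{ij}^{f,g}=\overline{\nabla f}\,\nabla g\,m_{ij}$. The scaling assumption becomes $m_{ij}(e^rY)=e^rm_{ij}(Y)$. In the coordinates $(\rho,u)$, this says that $m_{ij}=d\rho\otimes\Sigma_{ij}$.
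\end{proof}

Define continuous functions of $u\in[0,1]$ by
\[
D_z=\frac{u^z-\tu^z}{u-\tu},\qquad E_z=\frac{u^z\tu^{1-z}-zu-(1-z)\tu}{(u-\tu)^2},\qquad 0<\re z<1,
\]
and put $E_1=0$. Taylor's formula gives $|D_z|\le C(1+|z|)$ and $|E_z|\le C(1+|z|)^2$. With the convention $0^0=1$, we have
\begin{equation}\label{DE}
D_{z+z'}=D_zu^{z'}+\tu^zD_{z'},\qquad E_{z+z'}=E_z+E_{z'}+D_zD_{z'}\tu^{1-z-z'}.
\end{equation}

Read a word cyclically from left to right, and let $z_{(l,m)}$ be the sum of the exponents strictly after position $l$ and strictly before position $m$. Similarly, $f_{(l,m)}$ denotes the product of the functions in these positions. An empty sum is $0$ and an empty product is $1$. For $l<m$ and a finite measure $\sigma$ on $[0,1]$, the tempered function
\begin{equation}\label{pair}
\int D_{z_l}D_{z_m}u^{z_{(l,m)}}\tu^{z_{(m,l)}}\,d\sigma(u)
\end{equation}
has the form
\begin{equation}\label{pairform}
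\int_{[0,1]}\int_0^\infty(\nabla f_l\nabla f_m)(\rho u,\rho\tu)\,f_{(l,m)}(\rho u)\,f_{(m,l)}(\rho\tu)\,d\rho\,d\sigma(u).
\end{equation}
Indeed, this follows from \eqref{power} for a point mass at $u\ne1/2$, by continuity at $u=1/2$, and then by Fubini's theorem.

\begin{pdef}
A \emph{covariance measure} is a finite measure $\Sigma=(\Sigma_{ij})_{1\le i,j\le d}$ on $[0,1]$, with values in the positive semidefinite matrices, such that $u\mapsto\tu$ carries $\Sigma_{ij}$ to $\Sigma_{ji}$. We put $\Sigma_{ij}=0$ if $i=0$ or $j=0$, and
\begin{equation}\label{gauss}
\Psi_\Sigma(w)=\sum_l\int E_{z_l}\,d\Sigma_{\theta_l\theta_l}+\sum_{l<m}\int D_{z_l}D_{z_m}u^{z_{(l,m)}}\tu^{z_{(m,l)}}\,d\Sigma_{\theta_l\theta_m}.
\end{equation}
\end{pdef}

To test a word function $\Psi$ with $\Psi(x_0)=0$ for conditional positivity, we use the kernel
\begin{equation}\label{kernel}
\Psi(v^*w)-\Psi(v^*x_0^\zeta)-\Psi(x_0^{\bar\zeta}w)=\sum_{S\text{ meets both }v^*\text{ and }w}\partial_S\Psi(v^*w)
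\end{equation}
on words of degree $\zeta$ with $\re\zeta=1/2$. It is enough that this kernel be positive semidefinite.

\begin{prop}\label{gaussprop}
The function $\Psi_\Sigma$ is an exponent, and $L_{\Psi_\Sigma}$ vanishes on $J^3$.
\end{prop}

\begin{proof}
The identities \eqref{DE} show that \eqref{gauss} respects the merging rule. Cyclic invariance follows from the symmetry of $\Sigma$ under $u\mapsto\tu$, and the hermitian property follows from $\Sigma_{ji}=\overline{\Sigma_{ij}}$. The terms of \eqref{gauss} are the differences $\partial_S\Psi_\Sigma$ with $|S|=1,2$, and the higher differences vanish. This gives the last assertion. Finally, the kernel \eqref{kernel} equals $\sum_{i,j}\int\overline{G_i^v}\,G_j^w\,d\Sigma_{ij}$, where
\[
G_j^w=\sum_{l:\,\theta_l=j}u^{z_1+\dots+z_{l-1}}\,D_{z_l}\,\tu^{z_{l+1}+\dots+z_k}.\qedhere
\]
\end{proof}

The experiment with transform $e^{\Psi_\Sigma}$ is denoted by $\cG_\Sigma$ and is called \emph{Gaussian}. Example \ref{modes} justifies the name.

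\begin{pdef}
A system $\cL$ is a \emph{L\'evy system} if $f(h_i)-f(h_0)\in L^2(N,\tau)$ for all $f\in\cD$ and $i\in\Theta$. It is \emph{minimal} if $\pi(J)$ is weakly dense in $N$.
\end{pdef}

For a commutative algebra, the first condition says that the measures $\phi_i$ are at finite Hellinger distance from one another. The second excludes redundant parts, such as a summand on which all the weights agree.

Fix a L\'evy system and put $\delta_{ij}f=f(h_i)-f(h_j)$. By the closed graph theorem, $\delta_{ij}:\cD\to L^2(N,\tau)$ is continuous. Lemma \ref{deriv} applies to it, with $s$ the left multiplication by $h_i$ and $t$ the right multiplication by $h_j$. Denote the resulting positive measure on $[0,1]$ by $\Lambda_{ij}$, and let $\lambda=\max_{i,j}\Lambda_{ij}([0,1])$. For two density matrices, $\Lambda_{ij}$ is a reweighted form of the distribution introduced by Nussbaum and Szko\l a \cite{NS}.

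\begin{lem}\label{TS}
Fix $\theta_1,\dots,\theta_k$ and $S\subset\{1,\dots,k\}$ with $|S|\ge2$. Put $b_l=\delta_{\theta_l0}f_l$ for $l\in S$ and $b_l=f_l(h_0)$ for $l\notin S$. Then the homogeneous form $\tau(b_1\cdots b_k)$ satisfies \eqref{decay} with $K=C\lambda$, where $C$ depends only on $k$.
\end{lem}

\begin{proof}
Assume that $\|f_l\|\le1$ for all $l$ and, after a rotation, that $f_1$ vanishes on $(0,\rho)$. Put $e_i=1_{[\rho,\infty)}(h_i)$ and $\gamma=(\lambda/\rho)^{1/2}$. Lemma \ref{deriv} and \eqref{nabla} give
\[
\|e_i\,\delta_{ij}f\|_2\le8\gamma\|f\|,\qquad \|\delta_{ij}f_1\|_2\le8\gamma.
\]
Since $\delta_{j0}=\delta_{i0}-\delta_{ij}$, we have $\|e_i\,\delta_{j0}f\|_2\le16\gamma\|f\|$ for all $i$ and $j$. Note also that
\[
g(h_0)\,\delta_{j0}f=\delta_{j0}(gf)-\delta_{j0}g\cdot f(h_j).
\]
Consequently $\|e_iy\|_2\le C\gamma$ for every product $y$ of the $b_l$ with at least one index in $S$. Taking adjoints gives the same bound for $\|ye_i\|_2$.

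If $1\notin S$, then $b_1=e_0b_1e_0$ and $b_2\cdots b_k=yy'$ for two such products. The trace is then at most $\|e_0y\|_2\|y'e_0\|_2$ in modulus. If $1\in S$, put $i=\theta_1$ and $y=b_2\cdots b_k$. Then $b_1=e_ib_1+(1-e_i)b_1e_0$, and the trace is at most $\|b_1\|_2(\|ye_i\|_2+\|e_0y\|_2)$ in modulus. Both bounds are at most $C\gamma^2$.
\end{proof}

Let $T_S(w)$ be the tempered function which Lemma \ref{mellin} associates with this form. We define
\begin{equation}\label{poisson}
\Psi_\cL(w)=\sum_l\int E_{z_l}\,d\Lambda_{\theta_l0}+\sum_{|S|\ge2}T_S(w).
\end{equation}

\begin{prop}\label{poissonprop}
Let $\cL$ be a L\'evy system.
\begin{enumerate}[\quad\rm(1)]
\item The function $\Psi_\cL$ is an exponent, and $L_{\Psi_\cL}=\tau\circ\pi$ on $J^2$.
\item We have $|\Psi_\cL(w)|\le C\lambda\prod_l(1+|z_l|)^2$, where $C$ depends only on $k$ and on a lower bound for $\min_l\re z_l$.
\item If $\cL$ is finite, then $\Psi_\cL(w)=\tr w(h)-\sum_lz_l\,\phi_{\theta_l}(1)$.
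\end{enumerate}
\end{prop}

\begin{proof}
Assertion (2) follows from Lemmas \ref{mellin} and \ref{TS}. By \eqref{invert}, the expression \eqref{poisson} inherits cyclic invariance and the hermitian property from $\tau$.

To check the merging rule, let $\theta_1=\theta_2=i$. We have $f_1(h_0)f_2(h_0)=(f_1f_2)(h_0)$ and
\[
\delta_{i0}(f_1f_2)=\delta_{i0}f_1\cdot f_2(h_0)+f_1(h_0)\,\delta_{i0}f_2+\delta_{i0}f_1\,\delta_{i0}f_2.
\]
Apply \eqref{invert}, with the cutoff $\kappa_1\kappa_2$ for the merged letter. It shows that the second sum in \eqref{poisson} decreases by exactly $T_{\{1,2\}}(w)$ when the two letters are merged. By Lemma \ref{deriv}, \eqref{pair} and \eqref{pairform},
\[
T_{\{1,2\}}(w)=\int D_{z_1}D_{z_2}\tu^{1-z_1-z_2}\,d\Lambda_{i0}.
\]
By \eqref{DE}, the first sum increases by the same amount. Hence $\Psi_\cL$ is a word function. It satisfies $\Psi_\cL(x_i)=0$ and $\partial_S\Psi_\cL=T_S$ for $|S|\ge2$. The latter means that $L_{\Psi_\cL}=\tau\circ\pi$ on $J^2$.

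Given finitely many words of degree $\zeta$, split letters until all have the same length $k$. Take every $\kappa_l$ equal to one real function $\kappa\neq0$, and let
\[
a_{w,R}=\prod_lf_{l,R}(h_{\theta_l})-\prod_lf_{l,R}(h_0).
\]
By \eqref{invert}, the kernel \eqref{kernel} is the limit of $(R\int\kappa^{2k})^{-1}\tau(a_{v,R}^*a_{w,R})$, so it is positive semidefinite. This proves (1).

In (3), both sides are word functions which vanish at the words $x_i$. By Lemma \ref{finite} they have the same differences of order at least two, so they agree by Lemma \ref{rigid}.
\end{proof}

The experiment with transform $e^{\Psi_\cL}$ is the \emph{Poisson experiment} $\cP_\cL$. It is \emph{compound Poisson} if $\cL$ is finite. In that case, assertion (3) shows that it is given by the states
\[
e^{-\phi_i(1)}\bigoplus_{n\ge0}\frac{\phi_i^{\otimes n}}{n!}\quad\text{on}\quad\bigoplus_{n\ge0}M^{\bar\otimes n},
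\]
which describe a Poisson number of independent copies; compare \cite{CJ}.

\section{Limit theorems and infinite divisibility}
\begin{pdef}
An experiment $\cE$ is \emph{infinitely divisible} if for each $n$ there is an experiment $\cE_n$ with $\cE\sim\cE_n^{\otimes n}$. An array $(\cE_{n\nu})_{1\le\nu\le k_n}$ is \emph{infinitesimal} if $\max_{\nu,i}\|\varphi_{n\nu,i}-\varphi_{n\nu,0}\|\to0$ as $n\to\infty$.
\end{pdef}

For an experiment $\cE$, put
\[
\Delta(\cE)=\sum_{i,j}\big(1-H_\cE(x_i^{1/2}x_j^{1/2})\big)=\frac12\sum_{i,j}\|h_i^{1/2}-h_j^{1/2}\|_2^2.
\]
By the Powers--St\o rmer inequalities, an array is infinitesimal if and only if $\max_\nu\Delta(\cE_{n\nu})\to0$. An experiment is non-singular if and only if all the numbers $H_\cE(x_i^{1/2}x_j^{1/2})$ are positive.

Regard $\cE$ itself as a finite L\'evy system. By Proposition \ref{poissonprop}(3), its exponent is $H_\cE-1$. Since $-E_{1/2}=\frac12(\sqrt u+\sqrt{\tu})^{-2}\ge\frac14$, and since any index can play the role of $0$, we have $\lambda\le4\Delta(\cE)$. Proposition \ref{poissonprop}(2) now gives an estimate which is uniform over all experiments:
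\begin{equation}\label{universal}
|H_\cE(w)-1|\le C\,\Delta(\cE)\prod_l(1+|z_l|)^2.
\end{equation}

The first consequence is a theorem on accompanying compound Poisson experiments.

\begin{thm}\label{accompany}
Let $(\cE_{n\nu})$ be infinitesimal, let $\Psi_n=\sum_\nu(H_{\cE_{n\nu}}-1)$, and let $\cE$ be non-singular. Then $\bigotimes_\nu\cE_{n\nu}\to\cE$ weakly if and only if $e^{\Psi_n}\to H_\cE$ pointwise. In this case every subsequence of $(\Psi_n)$ has a further subsequence which converges pointwise to an exponent $\Psi$ with $e^\Psi=H_\cE$.
\end{thm}

\begin{proof}
Evaluate either convergence at the words $x_i^{1/2}x_j^{1/2}$. Since $1-t\le e^{-t}$, we find that $\sum_\nu\Delta(\cE_{n\nu})$ is bounded. By \eqref{universal}, for each $w$ the sums $\sum_\nu|H_{\cE_{n\nu}}(w)-1|$ are bounded and their largest terms tend to zero. Hence $\prod_\nu H_{\cE_{n\nu}}(w)-e^{\Psi_n(w)}\to0$, which proves the equivalence. Each $\Psi_n$ is an exponent, and by \eqref{universal} these exponents obey a common polynomial bound. The last assertion follows from Montel's theorem.
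\end{proof}

Next we show that Section 4 accounts for all exponents.

\begin{thm}\label{LK}
Every exponent has the form $\Psi_\Sigma+\Psi_\cL$, where $\Sigma$ is a covariance measure and $\cL$ is a minimal L\'evy system.
\end{thm}

\begin{proof}
Apply Lemma \ref{gns} to the exponent $\Psi$, with $I=J$. The resulting system $\cL$ is a minimal L\'evy system. The two actions of $\cA$ on $\cH_0$ factor through $\cA/J=\cD$. They define a spectral measure on $X$, with $s$ corresponding to the left action and $t$ to the right action.

The maps $\eta_i(f)=P_0\delta_if$, $1\le i\le d$, satisfy the Leibniz rule of Lemma \ref{deriv}. They are continuous and have the required scaling, because the forms of $\Psi$ are continuous and homogeneous. Let $\Sigma$ be the measure given by that lemma. The involution is antiunitary, sends $\eta_i(f)$ to $\eta_i(\bar f)$ and exchanges the two actions. By the uniqueness of $\Sigma$, the reflection $u\mapsto\tu$ carries $\Sigma_{ij}$ to $\Sigma_{ji}$. Thus $\Sigma$ is a covariance measure.

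Let $|S|\ge2$. The form of $\partial_S\Psi$ is $L_\Psi(a_1\cdots a_k)$, where $a_l=\delta_{\theta_l}f_l$ for $l\in S$ and $a_l=f_l(x_0)$ otherwise. We evaluate it by \eqref{split}. The term containing $\tau$ is the form of $\partial_S\Psi_\cL$. The other term vanishes if $|S|\ge3$, since $P_0J^2=0$. If $S=\{l,m\}$ with $l<m$, it equals
\[
\big\langle\eta_{\theta_l}(\bar f_l),\ f_{(l,m)}(s)f_{(m,l)}(t)\,\eta_{\theta_m}(f_m)\big\rangle,
\]
which is \eqref{pairform} with $\sigma=\Sigma_{\theta_l\theta_m}$. In all cases it is the form of $\partial_S\Psi_\Sigma$. Lemma \ref{rigid} now gives $\Psi-\Psi_\Sigma-\Psi_\cL=0$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
For a non-singular experiment $\cE$, the following are equivalent.
\begin{enumerate}[\quad\rm(1)]
\item The experiment $\cE$ is infinitely divisible.
\item There is an infinitesimal array with $\bigotimes_\nu\cE_{n\nu}\to\cE$ in the Le Cam distance.
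\item There is an infinitesimal array with $\bigotimes_\nu\cE_{n\nu}\to\cE$ weakly.
\item There is an exponent $\Psi$ with $H_\cE=e^\Psi$.
\item There are a covariance measure $\Sigma$ and a minimal L\'evy system $\cL$ such that
\[
\cE\sim\cG_\Sigma\otimes\cP_\cL.
\]
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2): Let the $n$th row consist of $n$ copies of an $n$th root of $\cE$. The array is infinitesimal because $H_\cE(x_i^{1/2}x_j^{1/2})^{1/n}\to1$.

(2)$\Rightarrow$(3)$\Rightarrow$(4): These are Theorem \ref{bochner}(4) and Theorem \ref{accompany}.

(4)$\Rightarrow$(5): Combine Theorem \ref{LK} with Theorem \ref{bochner}(2).

(5)$\Rightarrow$(1): The exponent $(\Psi_\Sigma+\Psi_\cL)/n$ defines an $n$th root of $\cE$.
\end{proof}

\begin{remark}\label{singular}
The singular case reduces to the non-singular one. Let $\cE$ be the weak limit of the row products of an infinitesimal array, or let $\cE$ be infinitely divisible and use the array of its roots. Then
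\[
\frac12\sum_\nu\|h_{n\nu,i}^{1/2}-h_{n\nu,j}^{1/2}\|_2^2\longrightarrow-\log H_\cE(x_i^{1/2}x_j^{1/2})\in[0,\infty].
\]
By the triangle inequality, non-orthogonality is an equivalence relation on $\Theta$. Hence $\cE$ is equivalent to the direct sum of its restrictions to the classes, and Theorem \ref{main} applies to each restriction.

Conversely, such a direct sum is infinitely divisible, since roots can be taken class by class. It is also the weak limit of the row products of an infinitesimal array. To see this, extend each restriction to $\Theta$ by repeating one of its states. Multiply these extensions together and with the normal laws $\mathcal N(nc_i,1)$, where the integer $c_i$ labels the class of $i$. The products are non-singular and infinitely divisible, and they converge weakly to the direct sum as $n\to\infty$. Their roots of sufficiently high order form the array.
\end{remark}

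\section{Uniqueness of the representation}
The words of degree one do not form a connected set, so $H_\cE$ need not determine its logarithm. The following theorem gives the exact extent of this ambiguity.

\begin{thm}\label{unique}
Let $\Sigma,\Sigma'$ be covariance measures and let $\cL,\cL'$ be minimal L\'evy systems. Then $\cG_\Sigma\otimes\cP_\cL\sim\cG_{\Sigma'}\otimes\cP_{\cL'}$ if and only if
\begin{enumerate}[\quad\rm(1)]
\item $\cL$ and $\cL'$ are isomorphic,
\item $\Sigma$ and $\Sigma'$ agree on $(0,1)$, and
\item all entries of $\Sigma(\{0\})-\Sigma'(\{0\})$ belong to $2\pi\ii\mathbb Z$.
\end{enumerate}
In particular, the two factors in Theorem \ref{main}\textup{(5)} are unique up to equivalence.
\end{thm}

\begin{proof}
Put $\omega=\Sigma(\{0\})-\Sigma'(\{0\})$. If (2) holds, then \eqref{gauss} reduces to
\begin{equation}\label{atom}
\Psi_\Sigma(w)-\Psi_{\Sigma'}(w)=\sum_l\big(\omega_{\theta_l\theta_{l+1}}-\omega_{\theta_l\theta_l}\big),\qquad\theta_{k+1}=\theta_1.
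\end{equation}
This proves that the three conditions are sufficient.

For necessity, let $\Psi$ and $\Psi'$ be the two exponents and put $\Xi=\Psi-\Psi'$. Since $e^\Psi=e^{\Psi'}$, the function $\Xi$ takes values in $2\pi\ii\mathbb Z$. It thus depends only on $\theta_1,\dots,\theta_k$, and \eqref{power} gives
\begin{equation}\label{lattice}
L_\Xi\big(f_1(x_{\theta_1})\cdots f_k(x_{\theta_k})\big)=\Xi(\theta_1,\dots,\theta_k)\int_0^\infty f_1\cdots f_k\,\frac{dt}{t^2}.
\end{equation}
We first show that $L_\Xi$ vanishes on $J^4$.

Apply Lemma \ref{gns} to $\Psi+\Psi'$, and let $N$, $\tau$, $\pi$ and $h_i$ refer to the resulting system. For $a,b\in J^2$ we have $|L_\Xi(a^*b)|\le\|\pi(a)\|_2\|\pi(b)\|_2$. By Lemma \ref{iso}, this sesquilinear form is given by a self-adjoint contraction on $L^2(N,\tau)$. The contraction commutes with both actions because $L_\Xi$ is tracial. Hence
\[
L_\Xi(a^*b)=\tau\big(c\,\pi(a)^*\pi(b)\big),\qquad a,b\in J^2,
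\]
for a self-adjoint central element $c\in N$. Let $e$ be the support of $c$ and $p_i$ the support of $h_i$. Call $a\in J^2$ \emph{elementary} if it is a product of factors $\delta_if$ and $f(x_0)$ with real functions $f$, at least two of them of the first kind. Elementary elements span $J^2$. So if $y\in N$ satisfies $\tau(c\,\pi(a)^*y\,\pi(b))=0$ for all elementary $a$ and $b$, then $ey=0$.

Choose $g_m\in\cD$ with $0\le g_m\le1$ and $g_m=1$ on $[1/m,m]$, so that $g_m(h_i)\to p_i$ strongly. Insert these functions in \eqref{lattice}. For fixed elementary $a$ and $b$, we find that all the numbers
\[
\tau\big(c\,\pi(a)^*(p_ip_jp_i)^n\,\pi(b)\big),\qquad n\ge1,
\]
are integer multiples of one constant. They are also the moments of a finite complex measure on $[0,1]$, so they converge. They are therefore eventually constant, and the measure is carried by $\{0,1\}$. Its first and second moments then agree, which shows that $ep_ip_jp_i$ is a projection. Thus $ep_i$ and $ep_j$ commute.

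In the same way, \eqref{lattice} gives $e\,g(h_i)p_j=e\,p_ig(h_j)$ for all $g\in\cD$. For real $f$ and $g$ it follows that
\[
e\,f(h_i)g(h_j)=e\,(fg)(h_i)p_j=e\,(fg)(h_i)p_jp_i=e\,p_i(fg)(h_j)p_i,
\]
which is self-adjoint. Hence $eN$ is commutative, and $L_\Xi(a^*b)$ is real for elementary $a$ and $b$. By \eqref{lattice} it is also purely imaginary. So $L_\Xi=0$ on $J^4$.

Propositions \ref{gaussprop} and \ref{poissonprop}(1) now show that $\cL$ and $\cL'$ define the same functional on $J^4$. Condition (1) follows from Lemma \ref{iso} with $I=J^2$. Therefore $\Xi=\Psi_\Sigma-\Psi_{\Sigma'}$. By \eqref{pairform} and \eqref{lattice}, there are constants $c_{ij}$ such that for all $f_1,\dots,f_4\in\cD$,
\[
\iint(\nabla f_1\nabla f_3)(\rho u,\rho\tu)\,f_2(\rho u)f_4(\rho\tu)\,d\rho\,d(\Sigma-\Sigma')_{ij}(u)=c_{ij}\int f_1f_2f_3f_4\,\frac{dt}{t^2}.
\]
Let $K\subset(0,\infty)$ be a compact interval whose interior contains the supports of $f_2$ and $f_4$. Taking $f_1=f_3=1$ on $K$ gives $c_{ij}=0$. Taking $f_1(t)=f_3(t)=t$ on $K$ then gives (2).

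Finally, evaluate \eqref{atom} at the index sequence $(0,i)$. The value $-\omega_{ii}$ is real, so it is zero. At the sequence $(0,i,j)$ the value is then $\omega_{ij}$, which proves (3).
\end{proof}

\section{Asymptotic normality}
The representation leads to an exact criterion for the absence of the Poisson factor.

\begin{thm}\label{fourth}
Let $(\cE_{n\nu})$ be infinitesimal, and suppose that $\bigotimes_\nu\cE_{n\nu}$ converges weakly to a non-singular experiment $\cE$. Then $\cE$ is Gaussian if and only if
\begin{equation}\label{lyap}
\lim_{n\to\infty}\sum_\nu\tr\Big[\big(h_{n\nu,i}^{1/4}-h_{n\nu,0}^{1/4}\big)^4\Big]=0,\qquad i=1,\dots,d.
\end{equation}
\end{thm}

\begin{proof}
Let $\cL$ be the minimal L\'evy system of $\cE$, with densities $h_i$. Take $S=\{1,2,3,4\}$ and $w=x_i^{1/4}x_i^{1/4}x_i^{1/4}x_i^{1/4}$. The sum in \eqref{lyap} is $\partial_S\Psi_n(w)$. By Theorems \ref{accompany}, \ref{LK} and \ref{unique}, it converges to the number $T_S(w)$ computed from $\cL$. If $\cE$ is Gaussian, then $\cL=0$ and this number vanishes.

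Conversely, suppose that $T_S(w)=0$. We show that $h_i=h_0$. Choose a real $\kappa\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-2,2]$, and put
\[
f_R(t)=t^{1/4}\kappa(R^{-1}\log t),\qquad Y_R=f_R(h_i)-f_R(h_0).
\]
By \eqref{invert}, $\tau(Y_R^4)=o(R)$. For $c\ge e$, let $p=1_{[1,e)}(h_i)$ and $q=1_{\{0\}\cup[1/c,c]}(h_0)$. The projections $\beta_n(p)$, $n\in\mathbb Z$, are mutually orthogonal. With norms taken in $L^4(N,\tau)$, we therefore have
\[
\tau(Y_R^4)\ge\sum_n\|\beta_n(p)Y_R\|_4^4\ge\sum_{|n|\le R}e^{-n}\|p\,\beta_{-n}(Y_R)\,q\|_4^4.
\]
If $R\ge\log c$ and $|n|\le R$, then
\[
e^{-n/4}\,p\,\beta_{-n}(Y_R)\,q=h_i^{1/4}pq-pq\,h_0^{1/4},
\]
and the right side depends on neither $n$ nor $R$. It must therefore vanish. Thus $pq$ intertwines the bounded self-adjoint operators $h_i^{1/4}p$ and $h_0^{1/4}q$, and so $pq=pq\,1_{[1,e)}(h_0)$. Letting $c\to\infty$ gives $1_{[1,e)}(h_i)\le1_{[1,e)}(h_0)$. The reverse inequality holds by symmetry. Applying $\beta_r$ for all $r$, we conclude that $h_i=h_0$.

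If this holds for every $i$, then $\pi(J)=0$, and $\cL=0$ by minimality.
\end{proof}

In particular, if an infinitesimal array satisfies \eqref{lyap} and $\sum_\nu\Delta(\cE_{n\nu})$ is bounded, then every weak limit point of its row products is Gaussian. For $n$ copies of a smooth model of faithful density matrices, at parameters of order $n^{-1/2}$, the sum in \eqref{lyap} is $O(1/n)$. This agrees with local asymptotic normality.

\section{Examples}
\begin{exam}\label{modes}
(Gaussian shifts). For the normal laws $\mathcal N(m_i,1)$ with $m_0=0$, one has
\[
\log H(w)=-\frac12\sum_lz_l(1-z_l)m_{\theta_l}^2+\sum_{l<m}z_lz_mm_{\theta_l}m_{\theta_m}.
\]
This is \eqref{gauss} for the measure $\Sigma_{ij}$ of mass $m_im_j/2$ at $u=1/2$.

Now let $A$ be the annihilation operator of one oscillator and let $0\le q<1$. Consider the thermal state $(1-q)q^{A^*A}$ displaced by amplitudes $\xi_i\in\mathbb C$, where $\xi_0=0$. With $c_z=1-q^z$, the displacement of $q^{zA^*A}$ by $\xi$ is
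\[
e^{-c_z|\xi|^2}\,e^{c_z\xi A^*}\,q^{zA^*A}\,e^{c_z\bar\xi A}.
\]
Moving the annihilation operators cyclically around the trace produces a geometric series, and we obtain
\[
\log H(w)=-\sum_lc_{z_l}|\xi_{\theta_l}|^2+\frac1{1-q}\sum_{l,m}c_{z_l}c_{z_m}\,q^{z_{(l,m)}}\,\bar\xi_{\theta_l}\xi_{\theta_m},
\]
where $z_{(l,l)}=1-z_l$. This is \eqref{gauss} for the measure with the two atoms
\[
\Sigma_{ij}\Big(\Big\{\frac q{1+q}\Big\}\Big)=\frac{1-q}{1+q}\,\bar\xi_i\xi_j,\qquad
\Sigma_{ij}\Big(\Big\{\frac1{1+q}\Big\}\Big)=\frac{1-q}{1+q}\,\xi_i\bar\xi_j.
\]
Every finitely supported covariance measure is a sum of measures of these two kinds. Hence $\cG_\Sigma$ is a finite product of classical and quantum Gaussian shifts when $\Sigma$ has finite support, and it is a weak limit of such products in general.

For $d=1$, the values $H(x_1^zx_0^{1-z})$ of the oscillator are those of a classical experiment. In it one observes two independent Poisson variables, whose means $(q,1)|\xi_1|^2/(1-q)$ are interchanged when the parameter changes. So words of two letters, or equivalently Petz--R\'enyi divergences, cannot decide whether a limit is Gaussian.
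\end{exam}

\begin{exam}
(Inequivalent roots). Let $d=2$, and let $\cE_\pm$ consist of the coherent states with amplitudes $0$, $\sqrt{\pi/2}$ and $\pm\ii\sqrt{\pi/2}$. Their covariance measures are carried by $\{0,1\}$, and
\[
\Sigma_\pm(\{0\})=\frac\pi2\begin{pmatrix}1&\pm\ii\\ \mp\ii&1\end{pmatrix}.
\]
By Theorem \ref{unique}, $\cE_+$ and $\cE_-$ are not equivalent, although $\cE_+\otimes\cE_+\sim\cE_-\otimes\cE_-$.
\end{exam}

\begin{exam}
(No compound Poisson factor). Let $K_1$ and $K_2$ be positive Hilbert--Schmidt operators of infinite rank which act irreducibly on $\ell^2$, and put $K_0=0$. Let $\cL$ consist of the weights $\mathrm{Tr}((1+K_i)\,\cdot)$ on $B(\ell^2)$. Their densities are $h_i(\rho)=\rho(1+K_i)$, and $\cL$ is a L\'evy system. It is minimal because $\pi(J)$ contains $g(\rho)K_i$ for all $g\in\cD$.

Suppose that $\cP_\cL\sim\cP_{\cL'}\otimes\cF$, where $\cL'$ is finite and $\cF$ is infinitely divisible. By Theorems \ref{LK}, \ref{main} and \ref{unique}, we have $\tau'(\pi'(a^*a))\le\tau(\pi(a^*a))$ for $a\in J^2$. As in Section 6, $\tau'\circ\pi'=\tau(c\,\pi(\cdot))$ on $J^4$ for a central element $c\ge0$. By homogeneity, $c$ is fixed by $\beta$. It thus lies in the center of $B(\ell^2)$ and is a scalar.

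Take a real $f\in\cD$ with $f\ne0$, and compare the moments of $\delta_1f$ of order at least four. On $\mathbb R\setminus\{0\}$, the distribution of $\pi'(\delta_1f)$ is $c$ times that of $\pi(\delta_1f)$. The former has finite mass, while the latter has infinite mass because $K_1$ has infinite rank. Hence $c=0$, so $\pi'(J)=0$ and $\cP_{\cL'}$ is trivial. By contrast, a nontrivial classical Poisson experiment always splits off a compound Poisson factor, obtained by restricting the intensities to a set of finite measure.
\end{exam}

\end{document}
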